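\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claimI}{Claim (I)}
\newtheorem*{claimII}{Claim (II)}
\newtheorem*{claimIII}{Claim (III)}
\newenvironment{proofofclaim}{\par\smallskip\noindent\emph{Proof of claim.}\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\detlb}{detlb}

\title{Dimension-Free Entropy Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A$ be an $n\times m$ matrix and $x\in[0,1]^m$. Rothvo{\ss} showed that if $A$ has \emph{bounded $\Delta$-approximate entropy}, then $x$ can be rounded to a random $0/1$ vector $y$ with $\|Ax-Ay\|_\infty\le O(\log\min\{n,m\})\cdot\Delta$.

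We remove the dependence on the dimension. If the columns of $A$ have Euclidean norm at most $T\Delta$, where $T\ge2$, then the error can be made $O(\log T)\cdot\Delta$ in every outcome, with subgaussian tails at scale $O(\sqrt{\log T})\cdot\Delta$. Both bounds are optimal up to constants for every $T$. The recently proved Koml\'os conjecture gives only $O(T)\cdot\Delta$. The parameter $T$ may vary from row to row, and a bound on the subdeterminants of $A$ can replace the entropy condition. The result is existential.

As a consequence, the determinant lower bound gives the hereditary discrepancy of a set system of degree $d$ up to a factor $O(\log d)$. Moreover, any $k$ permutations have a coloring in which every interval of length $\ell\ge2$ has discrepancy $O(\sqrt k\log\ell)$.
\end{abstract}

\section{Introduction}

Suppose that $x\in[0,1]^m$ is a fractional solution of a linear program with constraint matrix $A\in\setR^{n\times m}$, and that we want a vector $y\in\{0,1\}^m$ with $Ay\approx Ax$. The \emph{entropy rounding theorem} of Rothvo{\ss} \cite[Theorem~6]{Rot12} gives a general sufficient condition. Color any set $J$ of columns with uniform random signs $\chi$, and assume that $A\chi$ can be described up to an error $\Delta$ by a random variable of entropy at most $|J|/10$. Then there is a $y$ with
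\[
\|Ax-Ay\|_\infty\le\log(4\min\{n,m\})\cdot\Delta .
\]
The logarithm counts rounds of partial coloring. Each round fixes half of the remaining variables and may cost $\Delta$ in every row. This loss is unavoidable in the worst case, as the three permutations of Newman, Neiman and Nikolov \cite{NNN12} show. We prove that it is governed by the \emph{length of the columns}, however large the matrix is.

For a concrete example, let the rows of $A$ be the sets of three laminar families, each of depth $d$. All $k\times k$ subdeterminants of $A$ are at most $O(1)^k$, and partial coloring gives error $O(\log m)$. Each column has at most $3d$ ones, so the Koml\'os theorem \cite{GFL26a} gives error $O(\sqrt d)$. Our theorem uses both facts at once and gives $O(\log d)$.

To describe the method, let $\Delta=1$ and let the columns have norm at most $T$. We fix the variables one at a time. When variable $j$ is moved by $r_j$ to its final value, we also move the later variables a little, to cancel most of the error. The total movement is then $Ur$ for a triangular matrix $U$ with unit diagonal. We look for an order of the variables and a matrix $U$ such that
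\begin{itemize}
\item the rows of $AU$ have norm $O(\sqrt{\log T})$ and its columns have norm $O(T)$;
\item the columns of $U-\Id$ have small constant norm.
\end{itemize}
For a Gaussian vector $r$, a row of $AU$ would then exceed $C\log T$ with probability $T^{-\Omega(C^2)}$. The technique behind the Koml\'os theorem turns this into a guarantee for all rows. It also ensures that no variable has been pushed out of its range when its turn comes.

The main work is to find the order. We arrange the variables in $O(\log m)$ levels, each of which adds $O(1)$ to the squared norm of every row of $AU$. We then have to make each row pay for only $O(\log T)$ levels. So a row with a noticeable entry on level $t$ must be protected on all levels below $t-O(\log T)$. This is circular: protecting rows forces further variables up to higher levels, and their rows need protection in turn. We simply keep repairing violated conditions and never undo a repair. Each repair increases a certain determinant, and the entropy condition limits how large that determinant can be.

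\subsection{Related work}

Lov\'asz, Spencer and Vesztergombi \cite{LSV86} bounded hereditary discrepancy from below by subdeterminants. Matou\v{s}ek \cite{Mat13} showed that their bound is tight up to polylogarithmic factors, and Jiang and Reis \cite{JR22} improved the factor to $O(\sqrt{\log n\log m})$. As a function of $n$ and $m$ this is optimal for $m\le n\le 2^{m^{1-\varepsilon}}$, by Li and Nikolov \cite{LN23}. Dadush, Nikolov, Talwar and Tomczak-Jaegermann \cite{DNTT18} proved a comparable result for a volumetric bound in arbitrary norms. All of these factors grow with the dimension.

Guo, Fang and Lu \cite{GFL26a} proved the Koml\'os conjecture: a matrix with columns of norm at most $T$ has discrepancy $O(T)$. They later gave a polynomial time algorithm \cite{GFL26b}. To our knowledge, the best bound so far for a matrix of bounded $1$-approximate entropy with columns of norm at most $T$ was the smaller of $O(T)$ and $O(\log\min\{n,m\})$.

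We use several ideas from this line of work. Lemma~\ref{lem:signing} extends the signing lemma of Karingula and Lovett \cite{KL26} to offsets that depend on earlier choices, and its proof uses their splitting operation. Carrying a convex function through such an argument, and then obtaining a distribution by duality, is due to Ercan \cite{Erc26}. The use of Fisher information to control shifts goes back to Smirnov and Vershynin \cite{SV26}. Triangular error correction is familiar from Babai's nearest plane algorithm \cite{Bab86} and the Gram--Schmidt walk \cite{BDGL19}. Charging greedy steps to a determinant is a standard device, used for example in \cite{CMP20}.

\subsection*{Our contributions}

Theorem~\ref{thm:main} has the same form as the theorem of Rothvo{\ss}. It rounds $x$ with respect to a matrix $A$, a weighted matrix $B$ and an objective function. It improves on that theorem as follows.
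\begin{itemize}
\item The factor $\log\min\{n,m\}$ becomes $O(\log(2T_i))$, both in the worst case bound and in the tail bound for row $i$. Here $T_i\ge1$ are any numbers for which the matrix with rows $A_i/(T_i\Delta_i)$ has columns of norm at most $1$. This is optimal (Theorem~\ref{thm:lower}).
\item Bounded subdeterminants suffice. They follow from bounded approximate entropy.
\item For $B$ we need only $\sum_i\mu_iB_{ij}^2\le1$ for every column $j$, in place of $|B_{ij}|\le1$ and $\sum_i\mu_i\le1$. So the Koml\'os bound holds for the same $y$.
\item Every linear function of $y$ satisfies a Hoeffding-type bound, as under independent rounding.
\end{itemize}
Two limitations remain. First, our proof does not give a polynomial time algorithm. The matrix $U$ is found in $O(m)$ steps of linear algebra, but the final choice of signs is existential. Second, if $T_i$ is superpolynomial in $m$, then the worst case bound $\log(4m)\cdot\Delta_i$ of \cite{Rot12} is smaller than ours. This case arises only with superpolynomially many rows.

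\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} adapts the tools we need from discrepancy theory. The rounding theorem and the matching lower bound are proved in Section~\ref{sec:main}. Sections~\ref{sec:detlb} and~\ref{sec:perm} contain applications. One computation is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, $\dtv$ for total variation distance and $e_j$ for the $j$th unit vector. For a matrix $A$, let $A_i$ be its $i$th row, $A^J$ the submatrix with columns $J$, and $A_{I,J}$ the submatrix with rows $I$ and columns $J$. For a square matrix $R$ put $R[J]:=R_{J,J}$. The empty matrix has determinant $1$.

Let $\Delta=(\Delta_1,\dots,\Delta_n)>\mathbf 0$. Following \cite{Rot12}, $H_\Delta(A)$ is the least entropy, in bits, of $f(\chi)$ for uniform $\chi\in\{\pm1\}^m$, over all functions $f$ with $|A_i\chi-f_i(\chi)|\le\Delta_i$ for all $i$ and $\chi$. We say that $A$ has
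\begin{itemize}
\item \emph{bounded $\Delta$-approximate entropy} if $H_\Delta(A^J)\le|J|/10$ for all $J\subseteq[m]$;
\item \emph{$\Delta$-bounded subdeterminants} if $|\det A_{I,J}|\le\prod_{i\in I}\Delta_i$ whenever $|I|=|J|$.
\end{itemize}

Let $R\succeq\Id$ be symmetric and let $a$ be a row vector. Define
\[
q(a;R,J):=a^JR[J]^{-1}(a^J)^T=\max\big\{(au)^2 : u^TRu\le1,\ \supp(u)\subseteq J\big\}.
\]
The Schur complement formula (for $j\notin J$) and the formula for rank one updates give
\begin{align}
\frac{\det R[J\cup\{j\}]}{\det R[J]}&=\min\big\{u^TRu: u_j=1,\ \supp(u)\subseteq J\cup\{j\}\big\}\ \ge1,\label{eq:col}\\
\frac{\det (R+a^Ta)[J]}{\det R[J]}&=1+q(a;R,J)\ \in\big[1,\,1+\|a^J\|_2^2\big].\label{eq:row}
\end{align}
We also use the Sauer--Shelah lemma and Pr\'ekopa's theorem.

\begin{lemma}[\cite{Sau72}]\label{lem:sauer}
If $Y\subseteq\{\pm1\}^k$ and $|Y|>\sum_{i\le s}\binom ki$, then there is a set $J'$ of more than $s$ coordinates such that $Y$ projects onto all of $\{\pm1\}^{J'}$.
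\end{lemma}

\begin{lemma}[\cite{Pre73}]\label{lem:prekopa}
If $f(z,w)$ is log-concave, then so is $z\mapsto\int f(z,w)\,dw$.
\end{lemma}

\section{Discrepancy theory revisited}\label{sec:tools}

The entropy condition enters our proof only through the next lemma.

\begin{lemma}\label{lem:entropy}
A matrix with bounded $\Delta$-approximate entropy has $10\Delta$-bounded subdeterminants.
\end{lemma}
\begin{proof}
Scale the rows so that all $\Delta_i=1$. Choose a square submatrix $V=A_{I,J}$, of any order $k\ge1$, that maximizes $D:=|\det V|^{1/k}$. We may assume $D>0$ and have to show $D\le10$.

A random variable of entropy at most $k/10$ takes some value with probability at least $2^{-k/10}$. So there is a set $Y$ of at least $2^{0.9k}$ colorings of $J$ that $V$ maps into one translate of $[-1,1]^I$. Since $\sum_{i\le0.3k}\binom ki\le2^{0.89k}$, Lemma~\ref{lem:sauer} gives a set $J'\subseteq J$ of size $s>0.3k$ on which $Y$ attains all sign patterns. Hence the zonotope $(V^{-1})_{J',I}\,[-1,1]^I$ contains a translate of $[-1,1]^{J'}$. We compare volumes, and use Jacobi's formula for the minors of $V^{-1}$ and the maximality of $D$:
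\[
1\le\sum_{I'\subseteq I,\,|I'|=s}\big|\det(V^{-1})_{J',I'}\big|
=\sum_{I'}\frac{|\det A_{I\setminus I',J\setminus J'}|}{|\det V|}
\le\binom ks D^{-s}\le\Big(\frac{ek}{sD}\Big)^s .
\]
Thus $D\le e/0.3<10$.
\end{proof}

Bounded subdeterminants control weighted Gram matrices. The same use of the Cauchy--Binet formula appears in \cite{Mat13,JR22}.

\begin{lemma}\label{lem:logdet}
Let all subdeterminants of $A$ be at most $1$ in absolute value. Then for all $p\in\setR^n_{\ge0}$ and $J\subseteq[m]$,
\[
\ln\det\Big(\Id+\sum_ip_iA_i^TA_i\Big)[J]\le2\sqrt{\|p\|_1\cdot|J|}.
\]
\end{lemma}
\begin{proof}
Expanding into principal minors and applying Cauchy--Binet, the determinant equals
\[
\sum_{\substack{I\subseteq[n],\ J'\subseteq J\\|I|=|J'|}}(\det A_{I,J'})^2\prod_{i\in I}p_i
\le\sum_{k\ge0}\frac{\|p\|_1^k}{k!}\cdot\frac{|J|^k}{k!}
\le\bigg(\sum_{k\ge0}\frac{(\|p\|_1|J|)^{k/2}}{k!}\bigg)^2 .\qedhere
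\]
\end{proof}

Karingula and Lovett \cite{KL26} obtain balanced signs from any distribution that is nearly invariant under shifts by the given vectors. In our setting, variable $j$ has already been displaced by an offset $\gamma_j$ when it is rounded, and this offset depends on the earlier choices. Their induction has enough room for that.

\begin{lemma}\label{lem:signing}
Let $v_1,\dots,v_m\in\setR^d$, and let $X$ be an integrable random vector with $\dtv(X,X+5v_j)\le\frac15$ for all $j$. Let $F:\setR^d\to[0,\infty]$ be convex and lower semicontinuous, and let $\gamma_j:\setR^{j-1}\to[-\frac12,\frac12]$ be arbitrary functions. Then there is an $r\in\setR^m$ with
\[
r_j+\gamma_j(r_1,\dots,r_{j-1})\in\{\pm1\}\ \text{ for all }j
\qquad\text{and}\qquad
F\Big(E[X]+\sum_{j=1}^m r_jv_j\Big)\le E[F(X)].
\]
\end{lemma}
\begin{proof}
We use induction on $m$, for all $d$ at once. The case $m=0$ is Jensen's inequality.

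Put $v:=\frac52v_m$. For a finite measure $P$ on $\setR^d$, let $P^\pm$ be its translates by $\pm v$. Define a measure on $\setR^{d+1}$ by
\[
\Gamma P:=\tfrac12(P^+\vee P^-)\otimes\delta_0+\tfrac12(P^+\wedge P^-)\otimes\delta_1 ,
\]
where $\vee,\wedge$ are the maximum and minimum of measures and $\delta_0,\delta_1$ are point masses. The map $\Gamma$ is monotone, preserves total mass and commutes with translations of $\setR^d$. So $\Gamma P\wedge\Gamma\tilde P\ge\Gamma(P\wedge\tilde P)$, and $\Gamma$ does not increase the distance between probability measures.

Now let $P$ be the law of $X$, and let $X'$ have law $\Gamma P$. Then $\dtv(X',X'+5(v_j,0))\le\frac15$ for all $j$, and
\[
E[X']=(E[X],\beta)\qquad\text{with}\qquad\beta=\tfrac12\big(1-\dtv(P^+,P^-)\big)\ge\tfrac25 .
\]
For $b\in[0,1]$ define
\[
F'(z,b):=\min_{-5/2\,\le\,s\,\le\,5/2-5b}\ \max\big\{F(z+sv_m),\ F(z+(s+5b)v_m)\big\},
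\]
and put $F'(z,b):=\infty$ for other $b$. This is a partial minimum, over a compact range, of a convex and lower semicontinuous function of $(z,b,s)$. So $F'$ is convex and lower semicontinuous. Moreover, $F'(z,0)$ is at most the smaller of the two values $F(z\pm v)$, and $F'(z,1)$ is the larger one. At each $z$, the measure $\Gamma P$ puts the larger weight on $b=0$. By the rearrangement inequality,
\[
E[F'(X')]\le\tfrac12\int F(z-v)\,dP^+(z)+\tfrac12\int F(z+v)\,dP^-(z)=E[F(X)].
\]

Apply the induction hypothesis to $X'$, $F'$ and the vectors $(v_j,0)$ with $j<m$. It gives $r_1,\dots,r_{m-1}$ such that $z:=E[X]+\sum_{j<m}r_jv_j$ satisfies $F'(z,\beta)\le E[F(X)]$. By convexity, $F(z+sv_m)\le E[F(X)]$ for all $s$ in a closed subinterval of $[-\frac52,\frac52]$ of length $5\beta\ge2$. This subinterval meets $[-\frac12,\frac12]$, so it meets $[-1-\gamma,1-\gamma]$ for $\gamma:=\gamma_m(r_1,\dots,r_{m-1})$. Having length at least $2$, it contains $-1-\gamma$ or $1-\gamma$. We take that point as $r_m$.
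\end{proof}

Our distribution $X$ will be a Gaussian with a smooth cutoff for each constraint. The cutoff for a short row is rarely reached, so it hardly affects the invariance under shifts. The proof is in Appendix~\ref{app:density}.

\begin{lemma}\label{lem:density}
There is a constant $C_0\ge1$ with the following property. Let $S$ be a matrix with $m$ columns, and let $\nu_i,b_i>0$ satisfy
\[
\sum_i\nu_iS_{ij}^2\le1\ \text{ for all }j,\qquad\quad
\frac1{b_i^2}\exp\Big(-\frac{b_i^2}{\|S_i\|_2^2}\Big)\le\nu_i\ \text{ for all $i$ with }S_i\ne\mathbf 0 .
\]
Put $Q:=\Id+\sum_i\nu_iS_i^TS_i$. Then there is a random vector $X\in\setR^m$ with $E[X]=\mathbf 0$ such that
\begin{enumerate}
\item[(i)] $\dtv(X,X+5e_j)\le\frac15$ for all $j$;
\item[(ii)] $|S_iX|\le C_0b_i$ for all $i$, in every outcome;
\item[(iii)] $E[\cosh(aX)]\le\exp(C_0^2\cdot aQ^{-1}a^T)$ for every row vector $a$.
\end{enumerate}
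\end{lemma}

\section{The main theorem}\label{sec:main}

We can now state the rounding theorem. As in \cite{Rot12}, there are two kinds of constraints. The rows of $A$ satisfy a structural condition and pay only the logarithm of their scaling factors. The rows of $B$ are arbitrary and pay the scaling factor itself.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds. Let $A\in\setR^{n_A\times m}$ have bounded $\Delta$-approximate entropy or $\Delta$-bounded subdeterminants, and let $B\in\setR^{n_B\times m}$. Let $T_i\ge1$ and $\mu_i>0$ satisfy
\[
\sum_{i=1}^{n_A}\Big(\frac{A_{ij}}{T_i\Delta_i}\Big)^2\le1
\qquad\text{and}\qquad
\sum_{i=1}^{n_B}\mu_iB_{ij}^2\le1\qquad\text{for all }j\in[m].
\]
Put $L_i:=\log(2T_i)$ and $M_i:=\log(2\min\{T_i,m\})$. Then for all $x\in[0,1]^m$ and $c\in[-1,1]^m$ there is a random vector $y\in\{0,1\}^m$ with the following properties.
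\begin{itemize}
\item Preserved expectation: $E[y]=x$.
\item Bounded difference: In every outcome and for all $i$, we have $|c^Tx-c^Ty|\le C$ and
\[
|A_ix-A_iy|\le C\sqrt{L_iM_i}\cdot\Delta_i\le C\log(2T_i)\cdot\Delta_i,\qquad
|B_ix-B_iy|\le C\sqrt{1/\mu_i}.
\]
\item Tail bounds: For all $i$, all nonzero $v\in\setR^m$ and all $\lambda\ge0$, each of the events
\[
|A_ix-A_iy|\ge\lambda C\sqrt{M_i}\,\Delta_i,\qquad
|B_ix-B_iy|\ge\lambda C\sqrt{1/\mu_i},\qquad
|v^Tx-v^Ty|\ge\lambda C\|v\|_2
\]
has probability at most $2e^{-\lambda^2/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
We first merge all constraints into one matrix. By Lemma~\ref{lem:entropy}, $A$ has $10\Delta$-bounded subdeterminants. Stack the rows $A_i/(20\Delta_i)$ on top of the rows $\frac14\sqrt{\mu_i}B_i$ and $\frac14c^T$. Within either block, a minor of order $k$ is at most $2^{-k}$ in absolute value; for the lower block this is Hadamard's inequality. The Laplace expansion of a mixed minor of order $k$ has at most $2^k$ terms, each at most $2^{-k}$. Give the rows of the lower block the parameter $T_i:=1$. From now on we call the stacked matrix $A$ and redefine $\mu_i:=T_i^{-2}$. It suffices to prove the theorem for this matrix, which has $\Delta_i=1$ and satisfies
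\begin{equation}\label{eq:normal}
|\det A_{I,J}|\le1\ \text{ whenever }|I|=|J|,\qquad\quad\sum_i\mu_iA_{ij}^2\le1\ \text{ for all }j.
\end{equation}

Fix the constants $\delta:=1/(8C_0^2)$ and $\eta:=(\delta/64)^2$. We maintain an integer \emph{level} $\ell(j)\ge0$ for each column $j$, and an integer \emph{counter} $N_{it}\ge0$ for each row $i$ and each level $t\ge0$. These determine
\begin{align*}
J_t&:=\{j:\ell(j)\ge t\}, &
w_{it}&:=\sum_{j\in J_t}2^{\ell(j)-t}A_{ij}^2,\\
R_t&:=\Id+\eta\sum_i\big(\mu_i+\mu_iw_{it}+N_{it}\big)A_i^TA_i, &
q_{it}&:=q(A_i;R_t,J_t).
\end{align*}
One should think of $u^TR_tu$ as the cost of a move $u$ on level $t$, and of $q_{it}$ as the variance that this level causes in row $i$. The weight $\mu_iw_{it}$ protects rows that have entries far above level $t$. We run the following procedure.
\begin{enumerate}
\item[(1)] Set all levels and counters to $0$.
\item[(2)] WHILE one of the following steps is possible, perform it:
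\begin{enumerate}
\item[(a)] Pick $j$ and $t=\ell(j)$ with $\det R_t[J_{t+1}\cup\{j\}]>e^\delta\det R_t[J_{t+1}]$. Increase $\ell(j)$ by $1$.
\item[(b)] Pick $i$ and $t$ with $q_{it}>1/\eta$. Increase $N_{it}$ by $1$.
\end{enumerate}
\end{enumerate}
We show $(I)$ that the procedure stops, $(II)$ that its final state yields the triangular matrix from the introduction, and $(III)$ that this matrix yields a coloring.

\begin{claimI}
At all times, $|J_t|\le4^{-t}m$ for all $t$. The procedure stops after $O(m)$ steps.
\end{claimI}
\begin{proofofclaim}
The sets $J_t$ and the numbers $w_{it},N_{it}$ only grow. By \eqref{eq:col} and \eqref{eq:row}, neither $\det R_t[J_{t+1}]$ nor $\det R_t[J_t]$ ever decreases, and always $1\le\det R_t[J_{t+1}]\le\det R_t[J_t]$. When a column enters $J_{t+1}$, the first determinant grows by a factor of at least $e^\delta$. When $N_t:=\sum_iN_{it}$ increases, the second one at least doubles. So at any time, $\Phi_t:=\ln\det R_t[J_t]$ satisfies
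\begin{equation}\label{eq:lowerPhi}
\delta|J_{t+1}|\le\Phi_t\qquad\text{and}\qquad N_t\le2\Phi_t .
\end{equation}

For an upper bound, let $W_t:=\sum_{j\in J_t}2^{\ell(j)-t}\ge|J_t|$. By \eqref{eq:normal} we have $\sum_i\mu_iw_{it}\le W_t$. Apply Lemma~\ref{lem:logdet} with $p_i=\eta(\mu_iw_{it}+N_{it})$. By \eqref{eq:row}, the remaining terms $\eta\mu_iA_i^TA_i$ add at most $\eta\sum_i\mu_i\|A_i^{J_t}\|_2^2\le\eta|J_t|$ to the logarithm of the determinant. Therefore
\[
\Phi_t\le2\sqrt{\eta(W_t+N_t)|J_t|}+\eta|J_t|\le\sqrt\eta\,(3W_t+N_t)\le\sqrt\eta\,(3W_t+2\Phi_t).
\]
As $\sqrt\eta\le\frac18$, this gives $\Phi_t\le4\sqrt\eta\,W_t=\delta W_t/16$. With \eqref{eq:lowerPhi} we obtain
\[
|J_{t+1}|\le W_t/16\qquad\text{and}\qquad N_t\le W_t .
\]

Let $Z:=\max_t4^t|J_t|$, which is finite at any time. Then $W_t\le\sum_{s\ge0}2^s|J_{t+s}|\le2\cdot4^{-t}Z$, and hence $4^{t+1}|J_{t+1}|\le Z/2$ for all $t\ge0$. So the maximum is attained at $t=0$, that is, $Z=m$. The number of steps taken so far is $\sum_t(|J_{t+1}|+N_t)\le2\sum_tW_t=O(m)$.
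\end{proofofclaim}

From now on all quantities refer to the final state. We renumber the columns so that $\ell(1)\le\dots\le\ell(m)$.

\begin{claimII}
There is a lower triangular matrix $U$ with unit diagonal and columns $u^1,\dots,u^m$ such that
\begin{align}
\|u^j-e_j\|_2^2+\eta\sum_i\mu_i(A_iu^j)^2&\le2\delta&&\text{for all }j,\label{eq:Ucol}\\
\|A_iU\|_2^2&\le\sigma_i^2:=10M_i/\eta&&\text{for all }i.\label{eq:Urow}
\end{align}
\end{claimII}
\begin{proofofclaim}
For a column $j$ of level $t$, let $u^j$ minimize $u^TR_tu$ subject to $u_j=1$ and $\supp(u)\subseteq\{j,\dots,m\}$. Note that $J_{t+1}\cup\{j\}\subseteq\{j,\dots,m\}\subseteq J_t$. Step (a) is not possible, so \eqref{eq:col} gives
\[
(u^j)^TR_tu^j\le e^\delta\le1+2\delta\le2 .
\]
Since $\|u^j\|_2^2=1+\|u^j-e_j\|_2^2$, this proves \eqref{eq:Ucol}.

By optimality, $(R_tu^j)_k=0$ for all $k>j$. Hence the vectors $u^j$ of level $t$ are orthogonal with respect to $R_t$. Fix a row $i$ and put
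\[
s:=\sum_{j:\,\ell(j)=t}(A_iu^j)^2,\qquad u:=\sum_{j:\,\ell(j)=t}(A_iu^j)\,u^j .
\]
Then $u$ is supported on $J_t$, with $A_iu=s$ and $u^TR_tu\le2s$. The definition of $q_{it}$ gives $s^2\le q_{it}\cdot2s$. Summing over the levels, we get $\|A_iU\|_2^2\le2\sum_tq_{it}$.

We have three bounds on $q_{it}$. Step (b) is not possible, so $q_{it}\le1/\eta$. From $R_t\succeq\Id$ we get $q_{it}\le\|A_i^{J_t}\|_2^2\le w_{it}$. From $R_t\succeq\eta\mu_iw_{it}A_i^TA_i$ we get $\eta\mu_iw_{it}q_{it}\le1$. Together,
\[
\eta\,q_{it}\le\min\big\{1,\ w_{it},\ T_i^2/w_{it}\big\}.
\]
Now observe that $w_{i,t+1}\le w_{it}/2$. So the levels with $w_{it}\le1$ contribute at most $2$ to $\sum_t\eta q_{it}$, and so do the levels with $w_{it}\ge T_i^2$. At most $1+2\log T_i$ levels lie in between. Thus $\sum_t\eta q_{it}\le5L_i$. By Claim $(I)$, at most $\log(2m)$ sets $J_t$ are nonempty, so the sum is also at most $\log(2m)$. This proves \eqref{eq:Urow}.
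\end{proofofclaim}

\begin{claimIII}
There is a random coloring $\chi\in\{\pm1\}^m$ with $E[\chi]=\mathbf 0$ such that always $|A_i\chi|\le C_0\sigma_i\sqrt{2L_i}$ for all $i$, and
\[
E[e^{\theta A_i\chi}]\le e^{C_0^2\theta^2\sigma_i^2},\qquad E[e^{v^T\chi}]\le e^{2C_0^2\|v\|_2^2}\qquad\text{for all }i,\ \theta\in\setR,\ v\in\setR^m .
\]
\end{claimIII}
\begin{proofofclaim}
Call a coloring \emph{good} if $|A_i\chi|\le C_0\sigma_i\sqrt{2L_i}$ for all $i$. We apply Lemma~\ref{lem:density} to the matrix $S$ that consists of
\begin{itemize}
\item the rows $A_iU$, with $\nu_i:=\eta\mu_i/(2\delta)$ and $b_i:=\sigma_i\sqrt{2L_i}$;
\item the rows of $U-\Id$, each with $\nu:=1/(2\delta)$ and $b:=\sqrt{2\delta}$.
\end{itemize}
The condition on the columns is \eqref{eq:Ucol}. For the rows $A_iU$, the condition on $b_i$ follows from \eqref{eq:Urow} and $b_i^{-2}e^{-2L_i}\le\eta\mu_i\le\nu_i$. For the other rows, $b^{-2}=\nu$. Since $C_0\sqrt{2\delta}=\frac12$, the resulting vector $X$ always lies in the closed convex set
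\[
\mathcal K:=\Big\{r\in\setR^m:\ \|(U-\Id)r\|_\infty\le\tfrac12\ \text{ and }\ |A_iUr|\le C_0b_i\text{ for all }i\Big\}.
\]
The matrix $Q$ of the lemma satisfies $Q\succeq\Id$ and $Q\succeq\Id+(U-\Id)^T(U-\Id)\succeq\frac12U^TU$. Hence $E[f_a(UX)]\le1$ for every row vector $a$, where
\[
f_a(z):=\cosh(az)\cdot\exp\big(-C_0^2\min\{\|aU\|_2^2,\ 2\|a\|_2^2\}\big).
\]

Let $f$ be a finite convex combination of functions $f_a$. Put $F(r):=f(Ur)$ for $r\in\mathcal K$ and $F(r):=\infty$ otherwise. Let $\gamma_j(r_1,\dots,r_{j-1})$ be the point of $[-\frac12,\frac12]$ nearest to $\sum_{k<j}U_{jk}r_k$. Lemma~\ref{lem:signing} with $v_j=e_j$ gives a vector $r$ with $r_j+\gamma_j\in\{\pm1\}$ for all $j$ and $F(r)\le E[F(X)]\le1$. In particular $r\in\mathcal K$. So each sum $\sum_{k<j}U_{jk}r_k=((U-\Id)r)_j$ lies in $[-\frac12,\frac12]$ and equals $\gamma_j$. It follows that $\chi:=Ur$ is a good coloring with $f(\chi)\le1$.

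By the minimax theorem, for every finite set of vectors $a$ there is a distribution on good colorings with $E[f_a(\chi)]\le1$ for all $a$ in the set. The distributions on good colorings form a compact set, so one of them works for all $a$. Finally, multiply $\chi$ by an independent uniform sign. Then $E[\chi]=\mathbf 0$ and $E[e^{a\chi}]=E[\cosh(a\chi)]$. The choices $a=\theta A_i$ and $a=v^T$ give the claim.
\end{proofofclaim}

It remains to round $x$ bit by bit, as in \cite{LSV86,Rot12}. Condition \eqref{eq:normal} is inherited by every submatrix $A^J$, and deleting columns does not increase $M_i$. So Claim $(III)$ holds for every $A^J$ with the same bounds.

Suppose first that $2^Kx$ is integral for some $K$. For $k=K,\dots,1$, let $J$ be the set of coordinates whose current value is an odd multiple of $2^{-k}$. Draw a coloring $\chi^{(k)}$ of $J$ from Claim $(III)$, and add $2^{-k}\chi^{(k)}$ to the current vector. The vector stays in $[0,1]^m$ and ends as some $y\in\{0,1\}^m$. We have $E[y]=x$ and
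\[
|A_ix-A_iy|\le\sum_{k\ge1}2^{-k}\cdot C_0\sigma_i\sqrt{2L_i}=O\big(\sqrt{L_iM_i}\big).
\]
Conditioning on the earlier colorings and using $\sum_{k\ge1}4^{-k}\le1$, we see that $y-x$ satisfies both exponential moment bounds of Claim $(III)$.

For general $x$, take dyadic vectors that converge to $x$, and pass to a subsequence along which the distributions of $y$ converge. The expectation, the worst case bounds and the moment bounds all pass to the limit. The tail bounds follow from the moment bounds by Markov's inequality.
\end{proof}

Since $|A_{ij}|\le10\Delta_i$, the choice $T_i=10\sqrt{n_A}$ is always allowed. Up to constants, it gives back the tail bound of \cite{Rot12}, and also its worst case bound whenever $n_A\le m^{O(1)}$. For many more rows, the examples of \cite{LN23} show that $\sqrt{L_iM_i}$ cannot be replaced by $M_i$ under the hypothesis on subdeterminants.

The dependence on the column norms is optimal, even under the entropy hypothesis.

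\begin{theorem}\label{thm:lower}
Let $m\ge1$, $T\ge1$, $\Delta=100$ and $M=\log(2\min\{T,m\})$. There is a $0/1$ matrix $A$ with bounded $\Delta$-approximate entropy and $m$ columns of norm at most $T\Delta$ such that, for $x=(\frac12,\dots,\frac12)$:
\begin{itemize}
\item every $y\in\{0,1\}^m$ has $\|Ax-Ay\|_\infty=\Omega(M)$;
\item if a random $y\in\{0,1\}^m$ satisfies $\Pr[|A_ix-A_iy|\ge\lambda\sigma]\le2e^{-\lambda^2/2}$ for all $i$ and $\lambda\ge0$, then $\sigma=\Omega(\sqrt M)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $k$ be maximal with $3^k\le\min\{T,m\}$. By \cite{NNN12}, there are three permutations of $3^k$ elements such that every coloring has discrepancy at least $k/3$ on some prefix. Let $A$ be the incidence matrix of these $3^{k+1}$ prefixes, padded with zero columns. Its columns have norm at most $\sqrt{3T}$, and every $y$ has error at least $\frac12\max\{1,k/3\}=\Omega(M)$. The second statement follows by a union bound over the rows with $\lambda=O(\sqrt M)$.

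To bound the entropy, fix $J$ and one of the permutations. Let $Z_0=0,Z_1,\dots,Z_{|J|}$ be the partial sums of the colors of $J$ in this order, where we may ignore the padding. The numbers $\lfloor Z_{50s}/50\rfloor$ for $0\le s\le|J|/50$ determine all partial sums up to an error of $100$, and consecutive ones differ by at most $1$. Hence $H_\Delta(A^J)\le3\cdot\frac{|J|}{50}\log3\le\frac{|J|}{10}$.
\end{proof}

Together with \cite{Rot12}, this determines the worst case error of entropy rounding for $m$ columns of norm at most $T\Delta$. It is $\Theta(\log(2\min\{T,m\}))\cdot\Delta$ for all $m\ge1$ and $T\ge1$.

\section{Application: The Determinant Lower Bound}\label{sec:detlb}

The \emph{hereditary discrepancy} and the \emph{determinant lower bound} of a matrix are
\[
\herdisc(A):=\max_{J\subseteq[m]}\ \min_{\chi\in\{\pm1\}^J}\|A^J\chi\|_\infty,
\qquad
\detlb(A):=\max_{|I|=|J|\ge1}|\det A_{I,J}|^{1/|I|}.
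\]
For a set system they refer to its incidence matrix. A set system has \emph{degree} at most $d$ if each element lies in at most $d$ sets. One always has $\herdisc(A)\ge\frac12\detlb(A)$ \cite{LSV86}. In the other direction, we replace the factor $O(\sqrt{\log n\log m})$ of \cite{JR22} by one that is free of $n$ and $m$.

\begin{theorem}\label{thm:detlb}
Let $A\ne\mathbf 0$ have columns of norm at most $T$, and let $D=\detlb(A)$. Then
\[
\herdisc(A)\le O\big(D\log(2T/D)\big).
\]
In particular, a set system $\mathcal S$ of degree at most $d$ has $\herdisc(\mathcal S)\le O(\log(2d))\cdot\detlb(\mathcal S)$.
\end{theorem}
\begin{proof}
Hadamard's inequality gives $D\le T$. Apply Theorem~\ref{thm:main} to $A^J$ with $\Delta_i=D$, $T_i=T/D$ and $x=(\frac12,\dots,\frac12)$, and take $\chi=2(y-x)$. For a set system we can take $T=\sqrt d$, and $D\ge1$.
\end{proof}

The factor $\log(2d)$ is optimal by Theorem~\ref{thm:lower} and Lemma~\ref{lem:entropy}. Since $D\log(2T/D)=O(T)$, the theorem contains the Koml\'os bound.

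S\'os asked whether the hereditary discrepancy of a union of two set systems can be bounded in terms of their own hereditary discrepancies (see \cite{LSV86,Mat13}). This is false in general, and for $k$ systems the bound of \cite{JR22} loses a factor $O(\sqrt{k\log n\log m})$. Here too the logarithm of the degree is enough.

\begin{corollary}\label{cor:union}
Let $\mathcal S_1,\dots,\mathcal S_k$ be set systems on the same ground set, each of degree at most $d$ and hereditary discrepancy at most $D$. Then $\herdisc(\mathcal S_1\cup\dots\cup\mathcal S_k)\le O(\sqrt k\log(2d))\cdot D$.
\end{corollary}
\begin{proof}
We may assume $D\ge1$. Matou\v{s}ek \cite[Lemma~4]{Mat13} showed that stacking $k$ matrices with $\detlb\le D'$ gives a matrix with $\detlb\le\sqrt{ek}\,D'$. The incidence matrix of the union has columns of norm at most $\sqrt{kd}$. So Theorem~\ref{thm:main} applies with $\Delta_i=2\sqrt{ek}\,D$ and $T_i=\sqrt d$.
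\end{proof}

Laminar families have hereditary discrepancy at most $1$, which gives the example in the introduction.

\section{Application: Intervals of Permutations}\label{sec:perm}

An \emph{interval} of a permutation is a set of elements that appear consecutively in it. Spencer, Srinivasan and Tetali \cite{SST} used the entropy method to show that the intervals of $k$ permutations of $[m]$ have discrepancy $O(\sqrt k\log m)$. Because Theorem~\ref{thm:main} allows a different $T_i$ for each row, we can replace $m$ by the length of the interval, for all lengths at once.

\begin{theorem}
For any $k$ permutations of $[m]$ and any $x\in[0,1]^m$ there is a random $y\in\{0,1\}^m$ with $E[y]=x$ such that, in every outcome, every nonempty interval $I$ of every permutation satisfies
\[
\Big|\sum_{j\in I}(x_j-y_j)\Big|\le O\big(\sqrt k\log(2|I|)\big).
\]
\end{theorem}
\begin{proof}
The incidence matrix of the intervals of one permutation is totally unimodular. By Matou\v{s}ek's lemma quoted above, the stacked matrix has $\Delta$-bounded subdeterminants for $\Delta_I:=\sqrt{ek}$. Put $T_I:=|I|^{3/2}$. An element $j$ lies in at most $k\ell$ intervals of length $\ell$, so
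\[
\sum_{I\ni j}\frac1{(T_I\Delta_I)^2}\le\sum_{\ell\ge1}\frac{k\ell}{ek\ell^3}=\frac{\pi^2}{6e}<1 .
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

For fixed $k\ge3$ the dependence on $|I|$ is optimal at every scale. Indeed, concatenate the examples of \cite{NNN12} on $3,3^2,\dots,3^p$ elements. Then for each $s\le p$, every coloring has discrepancy at least $s/3$ on some interval of length at most $3^s$.

\appendix
\section*{Appendix}

\section{Omitted proof for Lemma~\ref{lem:density}}\label{app:density}

\begin{proof}
We may delete the zero rows of $S$. Write $z_+:=\max\{z,0\}$ and consider the cutoff function
\[
\psi(z):=\big(1-(|z|-2)_+^3\big)_+^3 .
\]
It is even, log-concave and twice continuously differentiable. It equals $1$ on $[-2,2]$, and $\psi=\psi'=\psi''=0$ for $|z|\ge3$. On $(-3,3)$ put $\kappa:=-(\ln\psi)''$. The function $\kappa\psi=(\psi')^2/\psi-\psi''$ vanishes on $[-2,2]$ and is bounded by a constant $C_1$.

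Let $Y$ have a density $\rho(r)$ proportional to
\[
e^{-r^TQr/2}\prod_i\psi(S_ir/b_i),
\]
and put $X:=C_0Y$ with $C_0:=13\sqrt{2+C_1}$. The density is even, so $E[X]=\mathbf 0$. We prove (i) and (iii), as well as (ii) with $3C_0$ in place of $C_0$. The lemma then holds with the constant $3C_0$. Property (ii) in this form is immediate, because $|S_iY|\le3b_i$.

We use the following observation twice. Let $G$ be a centered Gaussian vector with covariance $Q^{-1}$, let $a\ne\mathbf 0$ be a row vector, and let $\varphi:\setR^m\to[0,1]$ be even and log-concave. We can write $G=G'+(aG)w$ with a fixed vector $w$ and a centered Gaussian $G'$ that is independent of $aG$. The function
\[
g(z):=E[\varphi(G)\mid aG=z]=E[\varphi(G'+zw)]
\]
is even, and it is log-concave by Lemma~\ref{lem:prekopa}. So $g$ is nonincreasing in $|z|$.

\emph{Property (iii).} Let $\varphi$ be the product of all cutoffs. As $\cosh$ is increasing in $|z|$, the variables $\cosh(aG)$ and $g(aG)$ are nonpositively correlated. Hence
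\[
E[\cosh(aY)]=\frac{E[\cosh(aG)\,g(aG)]}{E[g(aG)]}\le E[\cosh(aG)]=e^{aQ^{-1}a^T/2}.
\]
Replacing $a$ by $C_0a$ gives (iii).

\emph{Property (i).} Fix a row $i$. Take $a=S_i/b_i$, and let $\varphi$ be the product of the cutoffs of all other rows. The density of $aY$ is proportional to $\psi(z)g(z)e^{-\lambda^2z^2/2}$, where $\lambda^{-2}=aQ^{-1}a^T\le\|S_i\|_2^2/b_i^2$. If $g(1)=0$, then $E[\kappa(aY)]=0$. Otherwise we bound the normalizing integral from below by its part over $[-1,1]$, and get
\begin{equation}\label{eq:kappa}
E[\kappa(S_iY/b_i)]\le\frac{2C_1\,g(2)\,e^{-2\lambda^2}}{2\,g(1)\,e^{-\lambda^2/2}}\le C_1e^{-\lambda^2}\le C_1b_i^2\nu_i .
\end{equation}

The density $\rho$ is twice continuously differentiable, its derivatives have Gaussian decay, and its first and second derivatives vanish wherever $\rho=0$. In particular $\int_{\rho>0}\partial_j^2\rho=0$. By \eqref{eq:kappa} and $Q_{jj}\le2$, the Fisher information in direction $e_j$ satisfies
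\[
\int_{\rho>0}\frac{(\partial_j\rho)^2}{\rho}
=E\big[-\partial_j^2\ln\rho(Y)\big]
=Q_{jj}+\sum_i\frac{S_{ij}^2}{b_i^2}\,E[\kappa(S_iY/b_i)]
\le2+C_1 .
\]
By the Cauchy--Schwarz inequality, $\int|\partial_j\rho|\le\sqrt{2+C_1}$. Integrating along the shift gives
\[
\dtv(X,X+5e_j)=\dtv\Big(Y,\ Y+\frac5{C_0}e_j\Big)\le\frac5{2C_0}\int|\partial_j\rho|\le\frac5{26}<\frac15 .\qedhere
\]
\end{proof}

\end{document}
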